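\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\dbar}{\bar\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Bergman kernels on K\"ahler limit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

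\begin{abstract}
We find the leading term of the Bergman kernel at every point, however singular, of a limit of polarised K\"ahler manifolds with Ricci curvature bounded below and bounded diameter. We also prove that the Bergman metrics converge in the Gromov--Hausdorff sense, uniformly over all such spaces. The sharp lower bound conjectured by Donaldson and Sun, known to fail for a single Bergman kernel, is shown to hold for a weighted sum.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$, and $L$ a hermitian line bundle on $X$ with curvature $-i\omega$, where $\omega$ is the K\"ahler form of a metric $g$ with distance function $d$. An $L^2$-orthonormal basis $\{s_\alpha\}$ of $H^0(L^k)$ gives the normalised Bergman kernel
\[
\rho_k(x)=\Big(\frac{2\pi}{k}\Big)^{n}\sum_\alpha|s_\alpha(x)|^2 .
\]
When $\rho_k>0$ it also gives a map $\Phi_k$ to projective space, and so the Bergman metric $g_k=k^{-1}\Phi_k^*g_{FS}$, whose K\"ahler form is $\omega+k^{-1}i\partial\dbar\log\rho_k$. By a theorem of Tian \cite{T}, refined by Ruan \cite{Ru}, Zelditch \cite{Ze} and Catlin \cite{Ca},
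\begin{equation}\label{eq:tian}
\rho_k\to1\quad\text{and}\quad g_k\to g\qquad\text{as }k\to\infty .
\end{equation}

The usual estimates for \eqref{eq:tian} involve the whole curvature tensor. In the study of K\"ahler--Einstein metrics and their moduli one controls only the Ricci curvature. So fix $\Lambda$, and let $\K=\K(n,\Lambda)$ be the class of all $(X,L)$ as above with
\[
\Ric\ge-g\quad\text{and}\quad\operatorname{diam}X\le\Lambda .
\]
What survives of \eqref{eq:tian} on this class is the \emph{partial $C^0$ estimate}: there are an integer $D\ge2$ and a number $\kappa>0$, depending only on $n$ and $\Lambda$, such that
\begin{equation}\label{eq:partial}
\rho_k\ge\kappa\qquad\text{on every $X\in\K$, for every positive multiple $k$ of $D$.}
\end{equation}
An estimate of this kind was conjectured by Tian. It was proved for one value of $k$ by Donaldson--Sun \cite{DS} under a two-sided Ricci bound and by Liu--Sz\'ekelyhidi \cite{LS} under a lower bound, and for all multiples by Zhang \cite{Zh}.

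\begin{defn}
A \emph{limit space} is the Gromov--Hausdorff limit $X$ of a sequence in $\K$ along which every function $\rho_k$, and every map $\Phi_k$ with $D\mid k$, converges uniformly. The limits are again written $\rho_k$ and $\Phi_k$.
\end{defn}

Each member of $\K$ is a limit space, and by Gromov compactness and \eqref{eq:moser} below each sequence in $\K$ has a subsequence converging to one. Limit spaces are homeomorphic to normal projective varieties \cite{DS,LS}; for the intrinsic meaning of their Bergman kernels see \cite{WZ}. They include the singular K\"ahler--Einstein varieties which compactify the moduli of K\"ahler--Einstein Fano manifolds. The size of a singularity is measured by the volume ratios
\[
\theta_k(x)=\frac{\vol B(x,k^{-1/2})}{\vol B_{\R^{2n}}(0,k^{-1/2})},\qquad
\theta(x)=\lim_{k\to\infty}\theta_k(x)\in(0,1].
\]
Our aim is to find what both halves of \eqref{eq:tian} become on limit spaces, with the exact constants.

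The cone $\C/(\ZZ/m)$, with $\ZZ/m$ acting faithfully on the fibre of $L$ over the origin, shows what to expect. There
\[
\rho_k(z)=\sum_{\zeta^m=1}\zeta^k\,e^{k(\zeta-1)|z|^2/2}.
\]
At the origin this is $m=1/\theta$ if $m\mid k$ and zero otherwise. Ross and Thomas \cite{RT} showed that on cyclic orbifolds such periodicity is removed by taking a weighted sum over consecutive values of $k$. A point $z$ near the origin behaves like the origin while $k\ll|z|^{-2}$, and like a smooth point once $k\gg|z|^{-2}$. In between the kernel oscillates. For instance if $m=3$ divides $k$ then $\rho_k=1+2e^{-3a/2}\cos(\sqrt3a/2)$ with $a=k|z|^2/2$, which drops below $1$ by a definite amount. But the transition occupies a number of dyadic ranges of $k$ that is bounded independently of $z$.

A general limit space has no orbifold charts, and its singular set need not be closed. Our first result says that this description is nonetheless always correct. Write $\one_{m\mid k}$ for $1$ if $m\mid k$ and $0$ otherwise.

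\begin{thm}\label{thm:density}
Given $\epsilon>0$ there is an $N=N(n,\Lambda,\epsilon)$ with the following property. Let $x$ be any point of a limit space. Then for all but at most $N$ integers $j\ge0$ there is a divisor $m$ of $D$ such that
\[
\Big|\rho_k(x)-\frac{\one_{m\mid k}}{\theta_k(x)}\Big|\le\epsilon
\quad\text{and}\quad m\,\theta_k(x)\le1+\epsilon
\qquad\text{for all }2^j\le k\le2^{j+2}.
\]
\end{thm}

In the example $g_k/g$ tends to zero at the origin for every multiple $k$ of $m\ge2$, so one cannot hope for convergence of the metrics in $C^0$. Our second result says that the distance functions do converge. For $D\mid k$, let $d_k(x,y)$ be the infimum of the lengths, measured with $k^{-1}g_{FS}$, of the curves in $\Phi_k(X)$ from $\Phi_k(x)$ to $\Phi_k(y)$.

\begin{thm}\label{thm:distance}
Given $\epsilon>0$ there is a $k_0=k_0(n,\Lambda,\epsilon)$ such that for every limit space $X$ and every multiple $k\ge k_0$ of $D$,
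\[
|d_k(x,y)-d(x,y)|\le\epsilon\qquad\text{for all }x,y\in X .
\]
\end{thm}

Thus $\Phi_k$ is an $\epsilon$-isometry from $X$ onto a projective variety with its Fubini--Study length metric. In particular one power of the anticanonical bundle, depending only on $n$ and $\epsilon$, recovers the distance function to within $\epsilon$ on every K\"ahler--Einstein Fano $n$-fold and on all of their limits.

\begin{rmk}
For a fixed orbifold much finer asymptotics are known \cite{DLM,RT,RK}. On the class $\K$, the closest earlier results are \eqref{eq:partial} and the work of Wang--Zhou \cite{WZ}, who prove that $\rho_k\to1$ in $L^p$ uniformly. An $L^p$ estimate does not see the singular points, and does not prevent a curve from taking a short cut along them. The value $1/\theta$ is the one suggested by the Gaussian sections of \cite{DS}, which are constructed for suitably chosen $k$.
\end{rmk}

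\begin{rmk}
Both theorems concern the leading order only. The constants $N$ and $k_0$ come from compactness arguments, and we obtain neither a rate of convergence nor lower order terms. We use \eqref{eq:partial} and do not reprove it.
\end{rmk}

The proofs take place on the smooth manifolds, and need no complex structure on their tangent cones and no cutting off of singular sets. In Section \ref{sec:local} we apply an approximate Euler vector field to the reproducing kernel. This shows that at any scale where $X$ is close to a cone, $\rho_k(x)$ is close to either $0$ or $1/\theta$, and Theorem \ref{thm:density} follows. In Section \ref{sec:global} we show that holomorphic functions with gradient at most $1$ give rise to functions on projective space whose gradient along $\Phi_k(X)$ is at most about $1$. The splitting theorem supplies such a function along almost every piece of any curve, which excludes short cuts.

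A first consequence is the analogue, at an arbitrary singular point, of the leading term of the expansion in \cite{RT}.

\begin{cor}\label{cor:point}
Let $x$ be a point of a limit space. There is a positive integer $m\le1/\theta(x)$ such that $\rho_k(x)=0$ when $m\nmid k$, and
\[
\rho_k(x)\to1/\theta(x)\qquad\text{as $k\to\infty$ through multiples of }m .
\]
Hence if $c_i$ are finitely many constants for which $\sum_{i\equiv u\bmod m}c_i$ does not depend on $u$, then
\[
\sum_ic_i\,\rho_{k+i}(x)\ \longrightarrow\ \frac{1}{m\,\theta(x)}\sum_ic_i\qquad\text{as }k\to\infty.
\]
\end{cor}

\begin{proof}
For small $\epsilon$, Theorem \ref{thm:density} applies to all large $j$. Consecutive ranges overlap in more than $D$ integers, so $m$ is eventually independent of $j$, and also of $\epsilon$. This gives the inequality $m\theta(x)\le1$ and shows that $\rho_k(x)-\one_{m\mid k}/\theta(x)\to0$. Now suppose $\rho_k(x)>0$ for some $k$. On the approximating manifolds $L^k$ then has sections which are bounded above everywhere, and bounded below at points converging to $x$. Multiplying by the sections given by \eqref{eq:partial} shows that $\rho_{k+l}(x)$ is bounded below as $l\to\infty$ through multiples of $D$. So $m\mid k$.
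\end{proof}

In particular $\rho_k(x)\to1$ exactly when $x$ is a regular point, that is, when $\theta(x)=1$. In the setting of \cite{RT} one has $m\theta=1$, and the limit above is their leading coefficient. On limits of K\"ahler--Einstein Fano manifolds $n^n\theta(x)$ is the normalised volume of the singularity \cite{LX}, so the Bergman kernel computes this algebraic invariant. In that case the inequality $m\theta\le1$ corresponds to the bound on Cartier indices proved algebraically in \cite{XZ}.

For the second consequence fix $0<c\le1$, and let $D_c$ be the least common multiple of the positive integers not exceeding $1/c$. Donaldson and Sun \cite[Conjecture 5.15]{DS} proposed that on manifolds with bounded Ricci curvature and volume, and with volume ratios at least $c$, one has $\rho_k\ge1-\epsilon$ uniformly for all large multiples $k$ of $D_c$. Wang and Zhou \cite{WZ} disproved this using orbifolds. It becomes true after any one of three modifications.

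\begin{cor}\label{cor:DS}
Given $\epsilon>0$ there are $N,J,k_1$ and $\kappa'>0$, depending only on $n,\Lambda,c,\epsilon$, such that the following hold whenever $x\in X\in\K$ and $\theta_k(x)\ge c$ for all $k$.
\begin{enumerate}
\item $\rho_k(x)\ge1-\epsilon$ for all multiples $k$ of $D_c$ outside at most $N$ of the intervals $[2^j,2^{j+1})$.
\item $\rho_k(x)\ge\kappa'$ for all multiples $k\ge k_1$ of $D_c$.
\item For every $k\ge1$,
\[
\frac1{JD_c}\sum_{a=1}^{J}\ \sum_{i=0}^{D_c-1}\rho_{2^ak+i}(x)\ \ge\ 1-\epsilon .
\]
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $\epsilon<1/2$. Apply Theorem \ref{thm:density} with $\epsilon'\le\epsilon/4$ so small that $(1+\epsilon')/c<\lfloor1/c\rfloor+1$, and call $j$ good if its conclusion holds. For good $j$ we have $m\le1/c$, so $m\mid D_c$. Moreover $\rho_k(x)\ge m(1-2\epsilon')$ for the multiples $k$ of $m$ in $[2^j,2^{j+2}]$. This proves (1). It also shows that the average of $\rho_k(x)$ over any $D_c$ consecutive integers in such a range is at least $1-2\epsilon'$. That applies to all but a bounded number of the inner sums in (3), so (3) holds for large $J$.

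For (2), let $2^p\le k<2^{p+1}$ and choose a good $j$ with $p-N-2\le j\le p-2$. For large $k$ we can write $k$ as a sum of $\lfloor k/2^{j+1}\rfloor\le2^{N+2}$ multiples of $D_c$ lying in $[2^j,2^{j+2}]$. By the above and \eqref{eq:moser}, each of the corresponding powers of $L$ has a section with $|s(x)|=1$, $\sup|s|\le C$ and $\int|s|^2\omega^n\le C2^{-jn}$. Their product gives (2).
\end{proof}

\subsection*{Interpretation using the model cones}

On a K\"ahler cone with radius function $r$, the connection on $L$ differs by a flat connection from that on the trivial bundle with metric $e^{-r^2/2}$. Dilation therefore acts on holomorphic sections, with a self-adjoint generator. Evaluation at the vertex is invariant, so the section which represents it is invariant too. An invariant section is either zero or has norm squared proportional to $e^{-r^2/2}$, and $\int e^{-r^2/2}=(2\pi)^n\theta$. This accounts for the two values $0$ and $1/\theta$. The second occurs when the flat connection on $L^k$ is trivial. If the flat connection on $L$ has order $m$ then it defines an $m$-fold cover, which has at most Euclidean volume; this accounts for $m\theta\le1$.

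For distances, let $K$ be the reproducing section at $x$ and let $z$ be a holomorphic function vanishing at $x$. The Bergman metric at $x$ is large if there is a section of small norm which vanishes at $x$ with given derivative. The natural candidate is $zK$. It has the same norm as $\bar zK$, which is orthogonal to every holomorphic section. So H\"ormander's estimate bounds this norm by the gradient of $z$, and the constant is sharp on $\C^n$.

\medskip\noindent\textbf{Conventions:} Locally the metric on $L$ is $e^{-\varphi}$ with $\omega=i\partial\dbar\varphi=ig_{a\bar b}\,dz^a\wedge d\bar z^b$, so the Euclidean metric has $\varphi=|z|^2/2$. The volume form is $\omega^n/n!$, and $\Delta$ is the Riemannian Laplacian, so that $\Delta\varphi=2n$. The K\"ahler form of $g_{FS}$ is $i\partial\dbar\log|Z|^2$. The letter $C$ denotes constants depending only on $n$ and $\Lambda$.

\section{Bergman kernels}\label{sec:bergman}

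Let $X\in\K$. Since $L$ has degree at least one, $\vol X\ge(2\pi)^n/n!$. So by the Bishop--Gromov inequality $\vol B(x,r)\le Cr^{2n}$ for all $r$, and $\vol B(x,r)\ge C^{-1}r^{2n}$ for $r\le1$.

We say we are working \emph{at level $k$} when we use the bundle $L^k$ and measure all distances, volumes and norms with the metric $kg$. Let $P$ be the orthogonal projection onto $H^0(L^k)$. At level $k\ge2$, H\"ormander's estimate says that every Lipschitz section $\sigma$ satisfies
\begin{equation}\label{eq:hormander}
\|\sigma-P\sigma\|^2\le\frac{k}{k-1}\,\|\dbar\sigma\|^2 .
\end{equation}
A holomorphic section $s$ satisfies $\Delta|s|^2\ge-C|s|^2$ and, by the Bochner formula, $\Delta|\nabla s|^2\ge-C|\nabla s|^2$. Moser iteration then gives the standard estimate (see \cite[Proposition 2.1]{DS} and \cite{LS}) that if $s$ is holomorphic on $B(y,\delta)$ and $\delta\le1$, then at any level
\begin{equation}\label{eq:moser}
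|s(y)|+\delta|\nabla s(y)|\le C\delta^{-n}\|s\|_{L^2(B(y,\delta))} .
\end{equation}

Choose a unit vector in $L^k_x$ to identify this line with $\C$. The \emph{reproducing section} $K=K_x\in H^0(L^k)$ is defined by $\langle s,K\rangle=s(x)$ for all $s\in H^0(L^k)$. At level $k$,
\[
\|K\|^2=|K(x)|=(2\pi)^{-n}\rho_k(x).
\]
By \eqref{eq:moser}, $\|K\|$, $\sup|K|$ and $\sup|\nabla K|$ are at most $C$. We need only a weak form of the localisation of $P$.

\begin{lem}\label{lem:localise}
Work at level $k\ge2$ and let $R\ge5$. If $\sigma$ is an $L^2$ section which is holomorphic on $B(x,R)$, then $u=\sigma-P\sigma$ satisfies
\[
|u(x)|+|\nabla u(x)|\le CR^{-1/2}\|u\| .
\]
Moreover
\begin{equation}\label{eq:tail}
\int_{X\setminus B(x,R)}\big(|K_x|^2+|\nabla K_x|^2\big)\le CR^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta=\max(0,1-2d(x,\cdot)/R)$. As $u$ is orthogonal to $H^0(L^k)$ and holomorphic near the support of $\eta$, \eqref{eq:hormander} gives
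\[
\int\eta|u|^2=\langle\eta u-P(\eta u),u\rangle\le\sqrt2\,\|u\,\dbar\eta\|\,\|u\|\le CR^{-1}\|u\|^2 .
\]
The first claim follows from \eqref{eq:moser}, and in fact holds for $R\ge4$. Apply it to the section $\sigma$ which is zero on $B(x,R)$ and equal to $K_x$ elsewhere. We get $\|\sigma\|^2=\langle\sigma,K_x\rangle=|u(x)|\le CR^{-1/2}\|\sigma\|$, which bounds the first term of \eqref{eq:tail}. The second is bounded by squaring \eqref{eq:moser} with $\delta=1$, integrating over $y\notin B(x,R)$, and using the first bound with radius $R-1$.
\end{proof}

The next lemma is the usual construction of peaked sections \cite{T,DS}.

\begin{lem}\label{lem:peak}
There are $R_0,c_0>0$, depending only on $n$ and $\Lambda$, with the following property. Suppose that at level $k\ge2$ there is a holomorphic section $\sigma$ on $B(x,R_0)$ with $\frac12\le|\sigma|^2e^{d(x,\cdot)^2/2}\le2$. Then $\rho_k(x)\ge c_0$.
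\end{lem}

\begin{proof}
Let $\chi$ be a $1$-Lipschitz cutoff equal to $1$ on $B(x,R_0-2)$ and to $0$ outside $B(x,R_0-1)$. Then $\|\chi\sigma\|\le C$ and $\|\dbar(\chi\sigma)\|^2\le CR_0^{2n}e^{-(R_0-2)^2/2}$. For large $R_0$, \eqref{eq:hormander} and \eqref{eq:moser} give $|P(\chi\sigma)(x)|\ge\frac12$.
\end{proof}

We now recall what we need from Riemannian geometry.

\begin{defn}
A \emph{conical sequence} $(X_i,x_i,k_i)$ consists of points $x_i\in X_i\in\K$ and integers $k_i\to\infty$ such that, at level $k_i$, the pointed spaces $(X_i,x_i)$ converge to a metric cone $Y$ based at its vertex $o$.
\end{defn}

Given a conical sequence we work at level $k_i$, and write $g$ for the rescaled metric. We write $r$ for the distance from the base point, $B(R)$ for $\{r<R\}$, and $\theta$ for the ratio of the volume of $B(1)\subset Y$ to that of the Euclidean unit ball. Local convergence means convergence on each fixed $B(R)$.

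We use the following results of Cheeger and Colding \cite{CC1,CC2}. Volume measures converge along convergent sequences in $\K$ and their rescalings. A limit of rescalings by $k_i\to\infty$ in which $\vol B(R)/R^{2n}$ is constant is a metric cone, and it is $\R^{2n}$ if the constant is the Euclidean one. If such a limit contains a line then it splits off that line isometrically. In particular the tangent cones of limit spaces are metric cones. Almost every point of a limit space is regular. Finally, the radius function and the linear functions on a cone have good approximations.

\begin{thm}[Cheeger--Colding]\label{thm:CC}
For any conical sequence there are radii $R_i\to\infty$ such that the following hold.
\begin{enumerate}
\item There are smooth functions $b_i$ on $B(R_i)$ with $\Delta b_i=2n$, such that $b_i-r^2/2\to0$ locally uniformly, and $\Hess b_i-g\to0$ and $|\nabla b_i|^2-2b_i\to0$ in $L^2_{\loc}$. For each fixed $R>0$ we have $|\nabla b_i|\le CR$ on $B(R)$ once $i$ is large.
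\item If $Y=\R^p\times Y'$, there are harmonic maps $(u_i^1,\dots,u_i^p)$ on $B(R_i)$ converging locally uniformly to the projection to $\R^p$, such that $\Hess u_i^a\to0$ in $L^2_{\loc}$ and $g(\nabla u_i^a,\nabla u_i^b)\to\delta_{ab}$ in $L^1_{\loc}$. For each unit vector $\xi\in\R^p$, the functions $u_i=\sum_a\xi_au_i^a$ satisfy $|\nabla u_i|\le1+o(1)$ locally uniformly.
\end{enumerate}
\end{thm}

\begin{proof}
This goes back to \cite{CC1}. For (1) in this form see \cite[Section 6]{CJN}; the last sentence of (1) is the gradient estimate on $B(2R)$. For (2) see \cite{CN}; the sharp gradient bound follows from the mean value inequality for $\max(0,|\nabla u_i|^2-1)$. These sources work on a fixed ball, and a diagonal argument gives $R_i\to\infty$.
\end{proof}

\section{Local density}\label{sec:local}

We first show that at a conical scale the Bergman kernel has only two possible values. This step does not use the partial $C^0$ estimate.

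\begin{prop}\label{prop:dichotomy}
Let $(X_i,x_i,k_i)$ be a conical sequence along which $\rho_{k_i}(x_i)$ converges. Then the limit is either $0$ or $1/\theta$. In the second case the reproducing sections $K_i$ at $x_i$ satisfy
\[
|K_i|^2/|K_i(x_i)|^2\to e^{-r^2/2}\qquad\text{locally uniformly.}
\]
\end{prop}

\begin{proof}
Let $\beta=\lim\|K_i\|^2$. The functions $|K_i|$ are uniformly bounded and uniformly Lipschitz. So it suffices to treat a subsequence along which $|K_i|^2$ converges locally uniformly to a function $h$ on $Y$. By \eqref{eq:tail},
\begin{equation}\label{eq:mass}
h(o)=\beta^2\quad\text{and}\quad\int_Yh=\beta .
\end{equation}

\smallskip\noindent\emph{Step 1: a second moment bound.} We claim that
\begin{equation}\label{eq:moment}
\int_Y\Big(\frac{r^2}2-n\Big)h\le0 .
\end{equation}
For a smooth real function $f$ on $X_i$ let $V=g^{a\bar b}f_{\bar b}\,\partial_a$, and put
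\[
\sigma=\nabla_VK_i+fK_i .
\]
This is the Kostant--Souriau operator of $f$ applied to $K_i$. For $f=r^2/2$ on a cone it is the generator of dilations. Since $\nabla_{\bar b}\nabla_aK_i=-g_{a\bar b}K_i$, the terms in $\dbar\sigma$ involving $\dbar f$ cancel, leaving
\begin{equation}\label{eq:dbarsigma}
\dbar\sigma=(\dbar V^a)\,\nabla_aK_i .
\end{equation}
The pointwise inner product of $\nabla_VK_i$ with $K_i$ is $V|K_i|^2$, and $\operatorname{div}V=\frac12\Delta f$. So
\begin{equation}\label{eq:pairing}
(P\sigma)(x_i)=\langle\sigma,K_i\rangle=\int\big(f-\tfrac12\Delta f\big)|K_i|^2 .
\end{equation}

Fix a smooth nondecreasing function $F$ which equals $t$ for $t\le1$ and is constant for $t\ge2$. Fix also $R\ge5$ and $0<\delta\le1$. For large $i$ take $f=R^2F(b_i/R^2)$ on $B(3R)$, extended by a constant to the rest of $X_i$. On $B(R)$ we have $f=b_i$ and $\Delta f=2n$. Outside $B(R)$ we have $f\ge0$ and $|\Delta f|\le C$. The tensor $\dbar V$ is the $(0,2)$-part of $\Hess f$, and $g$ has type $(1,1)$. Therefore
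\[
|\dbar V|\le C|\Hess b_i-g|\,\one_{B(3R)}+C\,\one_{X_i\setminus B(R)} .
\]
By \eqref{eq:dbarsigma}, the bound $|\nabla K_i|\le C$, \eqref{eq:tail} and \eqref{eq:hormander}, it follows that
\[
\limsup_{i\to\infty}\|\sigma-P\sigma\|\le CR^{-1/2}.
\]
On $B(\delta)$ we have $|\sigma|\le C(|\nabla b_i|+|b_i|)\le C\delta$ for large $i$. Applying \eqref{eq:moser} to $P\sigma$ on this ball gives
\[
\limsup_{i\to\infty}|(P\sigma)(x_i)|\le C\delta+C\delta^{-n}R^{-1/2}.
\]
By \eqref{eq:tail} again, the right hand side of \eqref{eq:pairing} is at least $\int_{B(R)}(b_i-n)|K_i|^2-CR^{-1}$. Hence
\[
\int_{B(R)\subset Y}\Big(\frac{r^2}2-n\Big)h\le C\big(\delta+\delta^{-n}R^{-1/2}+R^{-1}\big).
\]
Letting first $R\to\infty$ and then $\delta\to0$ proves \eqref{eq:moment}.

\smallskip\noindent\emph{Step 2: monotonicity.} Put $t=r^2/2$. The measure on $Y$ is a constant times the product of $t^{n-1}dt$ with a probability measure of full support on the cross-section. Let $w=(he^t)^{1/2}$, and for $p=1,2$ let $M_p(t)$ be the average of $w^p$ over the cross-section at $t$. These functions are continuous, and $M_p(0)=\beta^p$. We claim they are nondecreasing.

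Indeed $\Delta\log|K_i|^2\ge-2n=-\Delta b_i$, so $w_i^p=(|K_i|e^{b_i/2})^p$ is subharmonic. Given a nonnegative $\eta\in C_c^\infty(0,\infty)$, define $\psi\ge0$ on $\R$ by $\psi(t)=\int_t^\infty s^{-n}\eta(s)\,ds$. Then, integrating over a sufficiently large fixed ball,
\[
0\le\int w_i^p\,\Delta\big(\psi(b_i)\big)=\int w_i^p\big(2n\psi'(b_i)+\psi''(b_i)|\nabla b_i|^2\big).
\]
By Theorem \ref{thm:CC}(1) we may pass to the limit, which gives
\[
0\le\int_0^\infty M_p\,(n\psi'+t\psi'')\,t^{n-1}dt=-\int_0^\infty M_p\,\eta'\,dt .
\]
This proves the claim.

\smallskip\noindent\emph{Step 3: the equality case.} Since $\int_0^\infty(t-n)t^{n-1}e^{-t}dt=0$, the bound \eqref{eq:moment} can be written
\[
\int_0^\infty(t-n)\big(M_2(t)-M_2(n)\big)\,t^{n-1}e^{-t}dt\le0 .
\]
The integrand is nonnegative by Step 2, so $M_2\equiv\beta^2$. As $M_1\ge\beta$, the average of $(w-\beta)^2$ over each cross-section is $2\beta^2-2\beta M_1\le0$. So $w\equiv\beta$, that is, $h=\beta^2e^{-r^2/2}$. Now \eqref{eq:mass} reads $\beta=\beta^2(2\pi)^n\theta$, and the limit $(2\pi)^n\beta$ of $\rho_{k_i}(x_i)$ is $0$ or $1/\theta$.
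\end{proof}

Next we decide which value occurs for which power of $L$. Write $l_i\asymp k_i$ if $l_i/k_i$ is bounded above and below by positive constants.

\begin{prop}\label{prop:period}
Every conical sequence has a subsequence for which there is a divisor $m$ of $D$ such that $m\theta\le1$ and
\[
\rho_{l_i}(x_i)-\one_{m\mid l_i}/\theta\to0\qquad\text{for all sequences of integers }l_i\asymp k_i .
\]
\end{prop}

\begin{proof}
Distances are measured at level $k_i$. Call a sequence of integers $l_i=O(k_i)$, of either sign, \emph{Gaussian} if $L^{l_i}$ has nowhere vanishing holomorphic sections $\sigma_i$ on balls about $x_i$ of radius tending to infinity, with
\[
\log|\sigma_i|^2+\frac{l_i}{k_i}\,\frac{r^2}2\to0\qquad\text{locally uniformly.}
\]
Products and quotients of sections show that the Gaussian sequences form a group under addition. If $l_i\asymp k_i$ then $(X_i,x_i,l_i)$ is conical with the same cone $Y$. So by Lemma \ref{lem:peak} and Proposition \ref{prop:dichotomy}, for such sequences
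\begin{equation}\label{eq:gaussian}
l_i\text{ is Gaussian}\iff\liminf\rho_{l_i}(x_i)>0\iff\rho_{l_i}(x_i)\to1/\theta .
\end{equation}
A sequence of multiples of $D$ which is $O(k_i)$ is the difference of two such sequences that are comparable to $k_i$. So it is Gaussian, by \eqref{eq:partial}.

Pass to a subsequence along which $\rho_{Dk_i+e}(x_i)$ converges for each $e=0,\dots,D-1$. Let $H\subset\ZZ/D$ be the set of $e$ for which the limit is nonzero. By the previous paragraph, a sequence $l_i=O(k_i)$ in a fixed residue class $e$ is Gaussian if $e\in H$, and has no Gaussian subsequence if $e\notin H$. Hence $H$ is a subgroup, say $H=m\ZZ/D\ZZ$ with $m\mid D$. The stated limit now follows from \eqref{eq:gaussian}.

To bound $m$ we use a covering argument in the manner of Anderson \cite{A}. The constant sequence $m$ is Gaussian, so $L^m$ has holomorphic sections $\sigma_i$ with $|\sigma_i|\to1$ locally uniformly. The set $\{\lambda\in L:\lambda^m=\sigma_i\}$ is an unramified cover of a large ball about $x_i$, with group $\ZZ/m$. We claim that for any fixed $0<\delta<1$, its restriction to $B(\delta)$ is connected once $i$ is large.

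If not, then along a subsequence the stabiliser of a component has order $m'$, a proper divisor of $m$. On that component $\lambda^{m'}$ descends to a holomorphic section of $L^{m'}$ over $B(\delta)$, whose norm tends to $1$. Multiply it by a Gaussian section of $L^{l_i}$, where $D\mid l_i$ and $l_i/k_i\to4R_0^2/\delta^2$. Lemma \ref{lem:peak} applies to the product and gives $\rho_{l_i+m'}(x_i)\ge c_0$. Thus $m'\in H$, which is a contradiction.

The preimage of $B(\delta)$ is the union of the balls of radius $\delta$ about the $m$ lifts of $x_i$. As it is connected, these lifts are within $2m\delta$ of one another. So the preimage of $B(1)$ lies in a ball of radius $1+2m\delta$. The cover has Ricci curvature at least $-1/k_i$, so Bishop's inequality gives $m\theta\le(1+2m\delta)^{2n}$ in the limit. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
First suppose $X\in\K$. Let $v(s)$ be the ratio of $\vol B(x,s)$, in the original metric, to the volume of a ball of radius $s$ in the hyperbolic space of dimension $2n$ and Ricci curvature $-1$. Then $v$ is nonincreasing with values in $(0,1]$. For $0<\eta<1$, say that $j$ is $\eta$-good if
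\[
j\ge1/\eta\quad\text{and}\quad v(\eta\,2^{-j/2})-v(\eta^{-1}2^{-j/2})\le\eta .
\]
Each $s$ lies in at most $4\log_2(1/\eta)+1$ of the intervals $[\eta2^{-j/2},\eta^{-1}2^{-j/2}]$. So the number of $j\ge0$ which are not $\eta$-good is bounded in terms of $\eta$ alone.

It remains to find $\eta=\eta(n,\Lambda,\epsilon)$ such that the conclusion of the theorem holds for every $\eta$-good $j$. If there is none, take counterexamples $(X_i,x_i,j_i)$ with $\eta_i\to0$, and put $k_i=2^{j_i}$. At level $k_i$ a subsequence converges to a space in which $\vol B(R)/R^{2n}$ is constant, so it is a conical sequence. By volume convergence $\theta_k(x_i)\to\theta$ uniformly for $k_i\le k\le4k_i$. Proposition \ref{prop:period} then gives an $m$ for which the conclusion holds for infinitely many $i$, a contradiction.

Finally let $(X,x)$ be the limit of a sequence $(X_i,x_i)$ with $X_i\in\K$. Pass to a diagonal subsequence such that each $j$ is either exceptional for all large $i$, or satisfies the conclusion with the same $m$ for all large $i$. At most $N$ values of $j$ are of the first kind. For the others the inequalities pass to the limit, since $\rho_k$ and $\theta_k$ converge.
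\end{proof}

\section{Global distances}\label{sec:global}

Throughout this section $k$ is a multiple of $D$, so that $C^{-1}\le\|K_y\|\le C$ at level $k$ for all $y\in X\in\K$. Up to an antiholomorphic isometry of projective space, $\Phi_k(y)$ is the point represented by the unit vector $\zeta_y=K_y/\|K_y\|$ of $H^0(L^k)$. Write $|v|_{FS}$ for the Fubini--Study length of $d\Phi_k(v)$. At level $k$ this is the length of $v$ in the rescaled Bergman metric. Computing in an orthonormal basis whose first element is $\zeta_y$, we find
\begin{equation}\label{eq:extremal}
|v|_{FS}=\frac{\sqrt2}{|\zeta_y(y)|}\sup\big\{|\nabla_ve|:\ e\in H^0(L^k),\ e(y)=0,\ \|e\|\le1\big\}
\end{equation}
for $v\in T_yX$. With \eqref{eq:moser} this shows that $g_k\le Cg$.

A hermitian operator $A$ on $H^0(L^k)$ defines the function $F_A(\zeta)=\langle A\zeta,\zeta\rangle$ on projective space, where $\|\zeta\|=1$. A vector $\zeta'$ orthogonal to $\zeta$ represents a tangent vector of length $\sqrt2\|\zeta'\|$. The derivative of $F_A$ along it is $2\Re\langle(A-a)\zeta,\zeta'\rangle$, for any real $a$. Therefore
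\begin{equation}\label{eq:gradFA}
|\nabla F_A|(\zeta)\le\sqrt2\,\|(A-a)\zeta\| .
\end{equation}
We apply this to Toeplitz operators, for which $F_A\circ\Phi_k$ is the Berezin transform of the symbol.

\begin{lem}\label{lem:key}
Work at level $k\ge R\ge5$. Let $f\colon X\to\C$ be Lipschitz with $|df|\le4$, and suppose that on $B(y,R)$ it is holomorphic with $|\nabla\Re f|\le1$. Put $As=P((\Re f)s)$, $a=\Re f(y)$ and $\zeta=\zeta_y$. Then
\begin{enumerate}
\item $|F_A(\zeta)-a|\le CR^{-1/2}$,
\item $\sqrt2\,\|(A-a)\zeta\|\le1+CR^{-1/2}$,
\item $|df(v)|\le|v|_{FS}+CR^{-1/2}|v|$ for all $v\in T_yX$.
\end{enumerate}
\end{lem}

\begin{proof}
Subtracting a constant, assume $f(y)=0$. For $s\in H^0(L^k)$ we have $\|fs-P(fs)\|\le C\|s\|$ by \eqref{eq:hormander}. So Lemma \ref{lem:localise} gives
\begin{equation}\label{eq:jet}
|P(fs)(y)|+|\nabla P(fs)(y)-df\otimes s(y)|\le CR^{-1/2}\|s\| .
\end{equation}
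By the reproducing property, $|\langle s,\bar f\zeta\rangle|=|\langle fs,\zeta\rangle|\le CR^{-1/2}\|s\|$. Taking $s=\zeta$ proves (1), and letting $s$ vary shows that
\[
\|P(\bar f\zeta)\|\le CR^{-1/2}.
\]
On $B(y,R)$ we have $|\partial f|^2=2|\nabla\Re f|^2\le2$. So by \eqref{eq:hormander} and \eqref{eq:tail},
\[
\|\bar f\zeta-P(\bar f\zeta)\|^2\le\frac k{k-1}\int|\partial f|^2|\zeta|^2\le2+CR^{-1}.
\]
Adding the two orthogonal components,
\begin{equation}\label{eq:variance}
\|f\zeta\|^2=\|\bar f\zeta\|^2\le2+CR^{-1}.
\end{equation}
Since $2A\zeta=P(f\zeta)+P(\bar f\zeta)$, this proves (2).

For (3) let $e=P(f\zeta)-\langle f\zeta,\zeta\rangle\zeta$. This is orthogonal to $\zeta$, so $e(y)=0$, and $\|e\|^2\le2+CR^{-1}$ by \eqref{eq:variance}. By \eqref{eq:jet}, $|\nabla_ve-df(v)\zeta(y)|\le CR^{-1/2}|v|$. Now use \eqref{eq:extremal} and $|v|_{FS}\le C|v|$.
\end{proof}

The holomorphic functions to which we apply this come from lines in cones.

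\begin{lem}\label{lem:linear}
Let $(X_i,x_i,k_i)$ be a conical sequence with $D\mid k_i$ and $Y=\R^p\times Y'$. Let $u_i=\sum_a\xi_au_i^a$ be as in Theorem \ref{thm:CC}(2). Then there are holomorphic functions $z_i$, defined on balls about $x_i$ of radius tending to infinity, such that $\Re z_i-u_i\to0$ in $C^1_{\loc}$.
\end{lem}

\begin{proof}
Following Cheeger--Colding--Tian \cite[Section 9]{CCT}, put $v_i=g(J\nabla u_i,\nabla b_i)$. Since $J$ is parallel,
\[
|\nabla v_i-J\nabla u_i|\le|\Hess u_i||\nabla b_i|+|\Hess b_i-g||\nabla u_i| .
\]
So $w_i=u_i+\sqrt{-1}\,v_i$ satisfies $\dbar w_i\to0$ in $L^2_{\loc}$. We may assume that the vertex projects to $0\in\R^p$. Then for each $R$ we have $|w_i|\le CR$ on $B(R)$ once $i$ is large.

By \eqref{eq:partial} and Proposition \ref{prop:dichotomy} there are $\tau_i\in H^0(L^{k_i})$ with $|\tau_i|^2\to e^{-r^2/2}$ locally uniformly. Let $\chi$ be a $1$-Lipschitz cutoff equal to $1$ on $B(R)$ and to $0$ outside $B(R+1)$, where $R\ge1$, and put $\sigma_i=\chi w_i\tau_i$. Then
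\[
\limsup_{i\to\infty}\|\dbar\sigma_i\|^2\le CR^{2n+2}e^{-R^2/2}.
\]
So if $R$ tends to infinity slowly enough with $i$, then $\|\sigma_i-P\sigma_i\|\to0$. The functions $z_i=P\sigma_i/\tau_i$ are holomorphic on balls of radius tending to infinity, and $z_i-w_i\to0$ in $L^2_{\loc}$. As $\Re z_i-u_i$ is harmonic, the mean value inequality and the gradient estimate improve its convergence to $C^1_{\loc}$.
\end{proof}

To use these functions in Lemma \ref{lem:key} we cut them off. For fixed $R$ and suitable numbers $\lambda_i\to1$, the function
\begin{equation}\label{eq:cutoff}
f_{i,R}=\lambda_i\,\big(z_i-z_i(x_i)\big)\,\min\big(1,\max(0,2-r/R)\big)
\end{equation}
is defined on all of $X_i$ for large $i$ and has $|df_{i,R}|\le4$. On $B(R)$ it is holomorphic with $|\nabla\Re f_{i,R}|\le1$.

We can now exclude short cuts. In order to pass to limit spaces later, we allow curves which lie only near $\Phi_k(X)$.

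\begin{prop}\label{prop:lower}
Given $\epsilon>0$ there is a $k_0$ such that the following holds for $X\in\K$ and all multiples $k\ge k_0$ of $D$. Let $c$ be a curve in projective space, parametrised by $[0,1]$, of Fubini--Study length $\ell\sqrt k$. Let $\gamma\colon[0,1]\to X$ be a map, not necessarily continuous, with $d_{FS}(c(t),\Phi_k(\gamma(t)))\le1/k$ for all $t$. Then $d(\gamma(0),\gamma(1))\le\ell+\epsilon$.
\end{prop}

\begin{proof}
By \eqref{eq:moser} and \eqref{eq:tail} there is an $R_1=R_1(n,\Lambda)$ such that $d(y,y')\ge R_1k^{-1/2}$ implies $|\langle\zeta_y,\zeta_{y'}\rangle|\le\frac12$, and hence $d_{FS}(\Phi_k(y),\Phi_k(y'))>1$. We may assume that $c$ has constant speed and that $k\ge4$. Dividing $c$ into arcs of length at most $\frac12$ gives
\begin{equation}\label{eq:coarse}
d(\gamma(s),\gamma(t))\le2R_1\ell\,|s-t|+R_1k^{-1/2}.
\end{equation}

Suppose the proposition fails for a sequence $(X_i,k_i,c_i,\gamma_i)$ with $k_i\to\infty$. Then $\ell_i\le\Lambda$. Passing to a subsequence, $X_i$ converges to a limit space $X$ and $\ell_i\to\ell$. By \eqref{eq:coarse} we can also assume that $\gamma_i$ converges uniformly to a Lipschitz curve $\gamma$ in $X$, and then $d(\gamma(0),\gamma(1))>\ell$.

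A Lipschitz curve in a metric space is metrically differentiable almost everywhere, and its length is the integral of its speed \cite{Ki}. So there are $t_0\in(0,1)$ and $\alpha>\ell$ such that
\[
d(\gamma(s),\gamma(t))=\alpha|s-t|+o\big(|s-t_0|+|t-t_0|\big).
\]
Under rescaling about $\gamma(t_0)$, the curve $\gamma$ therefore subconverges to a line through the vertex of a tangent cone $Y$. By the splitting theorem $Y=\R\times Y'$, and the line is $s\mapsto(s,o')$. Passing to a further subsequence, we can choose multiples $q_i\to\infty$ of $D$, growing so slowly that:
\begin{itemize}
\item $T_i=(k_i/q_i)^{1/2}\to\infty$;
\item $(X_i,\gamma_i(t_0),q_i)$ is conical with cone $Y$;
\item at level $q_i$ the maps $s\mapsto\gamma_i\big(t_0+s/(\alpha\sqrt{q_i})\big)$ converge locally uniformly to the line.
\end{itemize}

Apply Lemma \ref{lem:linear} to this conical sequence, and let $f=T_if_{i,3}$, with $f_{i,3}$ as in \eqref{eq:cutoff}. The gradient bounds which $f_{i,3}$ satisfies at level $q_i$ are satisfied by $f$ at level $k_i$. Let $I_i=[t_0,t_0+1/(\alpha\sqrt{q_i})]$. For large $i$ and $t\in I_i$, the point $y=\gamma_i(t)$ lies in the level $q_i$ ball $B(2)$. So Lemma \ref{lem:key} applies at $y$, at level $k_i$, with $R=T_i$. The operator $A$ is the same for all of these points, and $\|A-\Re f(y)\|\le CT_i$.

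The point $c_i(t)$ is represented by a unit vector within $1/k_i$ of $\zeta_y$, and $T_i/k_i\to0$. So parts (1) and (2) of Lemma \ref{lem:key}, together with \eqref{eq:gradFA}, give
\[
F_A(c_i(t))=\Re f(\gamma_i(t))+o(1)\quad\text{and}\quad|\nabla F_A|(c_i(t))\le1+o(1),
\]
uniformly for $t\in I_i$. Since $\Re f_{i,3}$ converges on $B(3)$ to the coordinate along the line, the first statement shows that $F_A\circ c_i$ increases by $(1+o(1))T_i$ across $I_i$. The length of $c_i|_{I_i}$ is $\ell_iT_i/\alpha$, so the second shows that the increase is at most $(1+o(1))\ell_iT_i/\alpha$. Hence $\alpha\le\ell$, a contradiction.
\end{proof}

For the opposite inequality we may choose the curve, so an integral estimate is enough.

\begin{prop}\label{prop:L1}
As $k\to\infty$ through multiples of $D$, we have $\int_X|g_k-g|\,\omega^n\to0$ uniformly over $X\in\K$.
\end{prop}

\begin{proof}
It suffices to treat a sequence $k_i\to\infty$ with $X_i$ converging to a limit space $X$. For $y\in X_i$ let $e_i(y)\in[0,1]$ be the least $e\ge0$ such that $g_{k_i}\ge(1-e)g$ at $y$. Let $\bar e_i(y)$ be the average of $e_i$ over $B(y,k_i^{-1/2})$.

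Suppose that $x_i\in X_i$ converge to a regular point of $X$. We claim that $\bar e_i(x_i)\to0$. By volume convergence and the Bishop--Gromov inequality, $(X_i,x_i,k_i)$ is conical with $Y=\R^{2n}$. Work at level $k_i$ and let $U_i=(u_i^1,\dots,u_i^{2n})$. For a unit vector $\xi$, apply Lemma \ref{lem:key}(3) to the functions \eqref{eq:cutoff}, letting first $i$ and then $R$ tend to infinity. This gives
\[
|\xi\cdot dU_i(v)|\le|v|_{FS}+o(1)|v|\qquad\text{uniformly on }B(1).
\]
Since $dU_i$ is bounded and the unit sphere is compact, the estimate is uniform in $\xi$, so it holds with $|dU_i(v)|$ on the left. Thus $e_i$ is bounded on $B(1)$, up to $o(1)$, by the norm of the matrix $g(\nabla u_i^a,\nabla u_i^b)-\delta_{ab}$. This tends to zero in $L^1$, which proves the claim.

It follows that, given $\eta>0$, each regular point of $X$ has a neighbourhood over which $\bar e_i<\eta$ for all large $i$. Finitely many of these neighbourhoods cover all but $\eta$ of the volume of $X$. So, returning to the original metrics, $\int\bar e_i\,\omega^n\to0$. By Fubini's theorem and the two-sided bounds on the volumes of balls, $\int e_i\,\omega^n\to0$ as well.

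The K\"ahler forms of $g_{k_i}$ and $g$ are cohomologous, so $\operatorname{tr}_g(g_{k_i}-g)$ has integral zero. The tensor $g_{k_i}-(1-e_i)g$ is nonnegative, and its trace therefore has integral $2n\int e_i\,\omega^n$. Hence $\int|g_{k_i}-g|\,\omega^n\le C\int e_i\,\omega^n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
First let $x,y\in X\in\K$ and $0<\delta<1$. By the segment inequality \cite[Theorem 2.11]{CC1}, there is a minimal geodesic from a point of $B(x,\delta)$ to a point of $B(y,\delta)$ along which the integral of $|g_k-g|$ is at most $C\delta^{-2n}\int_X|g_k-g|\,\omega^n$. Join its ends to $x$ and $y$. Since $g_k\le Cg$, the resulting curve has $g_k$-length at most
\[
d(x,y)+C\delta+C\delta^{-2n}\int_X|g_k-g|\,\omega^n .
\]
Choosing $\delta$ small and then using Proposition \ref{prop:L1}, we can make this at most $d(x,y)+\epsilon$ for all multiples $k\ge k_0(n,\Lambda,\epsilon)$ of $D$. Enlarge $k_0$ so that Proposition \ref{prop:lower} also holds, and fix such a $k$.

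Now let $X$ be the limit of a sequence $X_i\in\K$, and let $x_i\to x$ and $y_i\to y$. The images under $\Phi_k$ of the curves just constructed from $x_i$ to $y_i$ have bounded length. So they subconverge to a curve in $\Phi_k(X)$, and lower semicontinuity of length gives $d_k(x,y)\le d(x,y)+\epsilon$.

Conversely, let $c$ be a curve in $\Phi_k(X)$ from $\Phi_k(x)$ to $\Phi_k(y)$, of Fubini--Study length $\ell\sqrt k$. For large $i$ it lies within $1/k$ of $\Phi_k(X_i)$, and its ends lie within $1/k$ of $\Phi_k(x_i)$ and $\Phi_k(y_i)$. Proposition \ref{prop:lower} gives $d(x_i,y_i)\le\ell+\epsilon$. Letting $i\to\infty$ and taking the infimum over $c$, we obtain $d(x,y)\le d_k(x,y)+\epsilon$.
\end{proof}

\begin{thebibliography}{DLM}

\bibitem[A]{A} M. T. Anderson, \emph{On the topology of complete manifolds of non-negative Ricci curvature}, Topology 29 (1990), 41--55.

\bibitem[Ca]{Ca} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, in Analysis and geometry in several complex variables, Birkh\"auser, 1999, 1--23.

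\bibitem[CC1]{CC1} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem[CC2]{CC2} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997), 406--480.

\bibitem[CCT]{CCT} J. Cheeger, T. H. Colding and G. Tian, \emph{On the singularities of spaces with bounded Ricci curvature}, Geom. Funct. Anal. 12 (2002), 873--914.

\bibitem[CJN]{CJN} J. Cheeger, W. Jiang and A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021), 407--538.

\bibitem[CN]{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015), 1093--1165.

\bibitem[DLM]{DLM} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. 72 (2006), 1--41.

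\bibitem[DS]{DS} S. Donaldson and S. Sun, \emph{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014), 63--106.

\bibitem[Ki]{Ki} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem[LS]{LS} G. Liu and G. Sz\'ekelyhidi, \emph{Gromov--Hausdorff limits of K\"ahler manifolds with Ricci curvature bounded below}, Geom. Funct. Anal. 32 (2022), 236--279.

\bibitem[LX]{LX} C. Li and C. Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. 1 (2018), 1--79.

\bibitem[RK]{RK} J. Ross and S. Kim, \emph{Orbifold Bergman kernels}, arXiv:2605.24572.

\bibitem[RT]{RT} J. Ross and R. P. Thomas, \emph{Weighted Bergman kernels on orbifolds}, J. Differential Geom. 88 (2011), 87--107.

\bibitem[Ru]{Ru} W.-D. Ruan, \emph{Canonical coordinates and Bergman metrics}, Comm. Anal. Geom. 6 (1998), 589--631.

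\bibitem[T]{T} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990), 99--130.

\bibitem[WZ]{WZ} L. Wang and S. Zhou, \emph{The asymptotic behaviour of Bergman kernels}, arXiv preprint.

\bibitem[XZ]{XZ} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021), 149--176.

\bibitem[Ze]{Ze} S. Zelditch, \emph{Szeg\H o kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), 317--331.

\bibitem[Zh]{Zh} K. Zhang, \emph{Some refinements of the partial $C^0$ estimate}, Anal. PDE 14 (2021), 2307--2326.

\end{thebibliography}

\end{document}
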